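\documentclass{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true, urlcolor=blue, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dd}{\mathbf{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ud}{\underline{\mathbf{d}}}
\newcommand{\idl}[1]{\langle #1\rangle}

\title{Formal Balls for Quantale Valued Distance Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Bice's formal ball duality for distance domains from $[0,\infty]$ to every continuous commutative integral quantale whose unit is countably approximated. The Kostanek-Waszkiewicz, Goubault-Larrecq-Ng and Romaguera-Valero theorems extend along with it. This covers all left continuous t-norms and the associated probabilistic metric spaces, including cases where the usual formal balls are known to fail. We show that the countability condition is necessary, whatever set of radii is used. We also determine exactly when the usual formal balls characterise Yoneda completeness.
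\end{abstract}

\maketitle

\section*{Motivation}

Formal balls turn questions about distances into questions about order. Edalat and Heckmann \cite{EH} showed that a metric space is complete precisely when its formal balls are directed complete. For quasimetric spaces, Yoneda completeness and continuity were treated by Kostanek and Waszkiewicz \cite{KW}, with a later sharpening by Goubault-Larrecq and Ng \cite{GN}, while Smyth completeness was treated by Romaguera and Valero \cite{RV}. Bice \cite[Theorem 5.7]{Bice} brought these lines together by proving that, for any $\dd,\ee:X\times X\to[0,\infty]$ obeying the triangle inequality,
\[X\text{ is a $\dd^\bullet_\circ$-domain with }\ee=\ud\quad\Leftrightarrow\quad X_+\text{ is a $<^{\dd_+}$-$\max$-domain with }{\leq^{\ee_+}}=\underline{<^{\dd_+}}.\]

Much of quantitative domain theory takes place over quantales other than $[0,\infty]$, and there formal balls have been less successful. The construction in \cite{KW} draws its radii from the quantale itself and needs strong hypotheses. As Yang and Zhang \cite{YZ} point out, the only continuous t-norm satisfying them is the product, up to isomorphism. They ask what happens for other quantales and prove that, for a continuous t-norm, these balls characterise Yoneda completeness iff the t-norm is Archimedean \cite[Corollary 4.9]{YZ}. For all the other continuous t-norms, even a Smyth complete space can have formal balls which are not directed complete.

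Our aim is to show that this failure is caused by the choice of radii. Once radii are allowed to lie outside the quantale, all the theorems above hold over any continuous commutative integral quantale whose unit is countably approximated. The quantale may have many idempotents, and its operation need not be cancellative or even continuous. When it is countably based, ordinary real radii suffice. Conversely, when the unit is not countably approximated, no set of radii will do.

\section*{Outline}

After fixing notation in \S\ref{Prelim}, we construct `scales' in \S\ref{Scales}. These are strictly monotone subadditive maps from the quantale to a power of $[0,\infty]$. In \S\ref{Balls} we use them to define formal balls and prove the main duality, Theorem \ref{main}. Even over $[0,\infty]$, this weakens one side condition from \cite{Bice}, and Theorem \ref{compcont} removes another. The hemimetric versions follow in Theorem \ref{hemithm}.

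In \S\ref{Schemes} we consider arbitrary sets of radii and show, in Corollary \ref{dichotomy}, that our hypothesis is the weakest possible. Lastly, in \S\ref{Internal} we return to the balls of \cite{KW}, where Theorem \ref{internal} answers the question of Yang and Zhang for all continuous commutative integral quantales.

\section{Preliminaries}\label{Prelim}

We write quantales additively, so that our formulas look like those in \cite{Bice}. Let $V$ be a complete lattice with minimum $0$ and maximum $\infty\neq0$. Let $+$ be a commutative associative operation on $V$ with identity $0$ such that
\[a+\inf B=\inf(a+B),\qquad\text{for all }a\in V\text{ and }B\subseteq V.\]
Then $+$ is monotone and $a\vee b\leq a+b$. Write $a\prec b$ if every filtered $F\subseteq V$ with $\inf F\leq a$ has an element below $b$. This is the way-below relation of $V^\mathrm{op}$, reversed.

\begin{center}
\textbf{Throughout, $V$ is as above and $a=\inf\{b:a\prec b\}$, for all $a\in V$.}
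\end{center}

In other words, $V^\mathrm{op}$ is a continuous commutative integral quantale. We give $V$ the Lawson topology of $V^\mathrm{op}$ and use the following standard facts about continuous lattices (see \cite[Chapters I, III and VI]{GHK}).
\begin{itemize}
\item[(V1)] $V$ is compact Hausdorff and $\leq$ is closed. Increasing nets converge to their suprema and decreasing nets to their infima. The limit of any convergent net is its $\limsup$.
\item[(V2)] $\{b:a\prec b\}$ is a filtered upper set, and $\{a:a\prec b\}$ is an open lower set bounded by $b$. Hence $a_\lambda\to0$ iff, for each $\epsilon\succ0$, eventually $a_\lambda\leq\epsilon$.
\item[(V3)] (Nachbin) Given a closed lower set and a closed upper set disjoint from it, some continuous monotone $f:V\to[0,1]$ is $0$ on the first and $1$ on the second.
\end{itemize}

Addition can be discontinuous, but never at pairs of the form $(a,0)$.

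\begin{lem}\label{usc}
If $a_\lambda\to a$, $b_\lambda\to b$ and $c_\lambda\leq a_\lambda+b_\lambda$ then every cluster point of $(c_\lambda)$ is below $a+b$. If $b=0$ then $a_\lambda+b_\lambda\to a$.
\end{lem}

\begin{proof}
For $a'\succ a$ and $b'\succ b$, eventually $c_\lambda\leq a'+b'$. So any cluster point is below $\inf_{a',b'}(a'+b')=a+b$. As $a_\lambda\leq a_\lambda+b_\lambda$, every cluster point of $(a_\lambda+b_\lambda)$ is also above $a$, and the second statement follows by compactness.
\end{proof}

A \emph{distance} on $X$ is a function $\dd:X\times X\to V$, written infix, with $x\dd z\leq x\dd y+y\dd z$. It is a \emph{hemimetric} if also $x\dd x=0$, for all $x$. A \emph{weight} is a function $\phi:X\to V$ with $\phi(x)\leq x\dd y+\phi(y)$, the basic example being $\dd z:x\mapsto x\dd z$. Functions are compared pointwise.

A set is \emph{directed} by a transitive relation if each of its finite subsets, including $\emptyset$, has an upper bound in it. Nets are indexed by sets directed by a transitive relation $\lhd$, which need not be reflexive. A net $\xi=(x_\lambda)$ in $X$ is \emph{Cauchy} if, for each $\epsilon\succ0$, we have $x_\gamma\dd x_\delta\leq\epsilon$ for all large $\gamma$ and all $\delta\rhd\gamma$. The next lemma is a form of the Yoneda lemma, familiar for hemimetrics from \cite{FSW} and \cite{Wagner}.

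\begin{lem}\label{yoneda}
If $\xi=(x_\lambda)$ is Cauchy, $z\in X$ and $\phi$ is a weight then the limits
\[z\dd\xi=\lim_\lambda z\dd x_\lambda\qquad\text{and}\qquad\phi(\xi)=\lim_\lambda\phi(x_\lambda)\]
exist. Moreover $\dd\xi$ is a weight, $(\dd\xi)(\xi)=0$ and, for all $a\in V$,
\begin{equation}\label{Y}
\phi\leq\dd\xi+a\qquad\Leftrightarrow\qquad\phi(\xi)\leq a.
\end{equation}
\end{lem}

\begin{proof}
Let $a$ and $b$ be cluster points of $(z\dd x_\lambda)$ and take $b'\succ b$ and $\epsilon\succ0$. Some $\gamma$ satisfies $z\dd x_\gamma\leq b'$ and $x_\gamma\dd x_\delta\leq\epsilon$, for all $\delta\rhd\gamma$, so $a\leq b'+\epsilon$. If instead $a$ and $b$ are cluster points of $(\phi(x_\lambda))$ then every $\gamma$ has some $\delta\rhd\gamma$ with $\phi(x_\delta)\leq b'$. Thus $\phi(x_\gamma)\leq\epsilon+b'$ for large $\gamma$, and again $a\leq b'+\epsilon$. In both cases $a\leq b$, so $a=b$ by symmetry and the limits exist.

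Lemma \ref{usc} shows that $\dd\xi$ is a weight, and $(\dd\xi)(\xi)=0$ because $\xi$ is Cauchy. For $\Rightarrow$ in \eqref{Y}, take limits along $\xi$. For $\Leftarrow$, apply Lemma \ref{usc} to $\phi(z)\leq z\dd x_\lambda+\phi(x_\lambda)$.
\end{proof}

We write $\xi\dd\zeta=(\dd\zeta)(\xi)$ when $\zeta$ is either a point or a Cauchy net. The \emph{lower hemimetric} of $\dd$ is
\[x\ud y=\min\{a\in V:\dd y\leq\dd x+a\}.\]
It is indeed a hemimetric, and $\ud\leq\dd$, with equality when $\dd$ is a hemimetric. By \eqref{Y},
\begin{equation}\label{lower}
\dd x=\dd\xi\qquad\Rightarrow\qquad x\ud y=\xi\dd y,\text{ for all }y\in X.
\end{equation}

For $V=[0,\infty]$, the following notions are those of \cite{Bice}.

\begin{dfn}
We call $x$ a \emph{Smyth limit} of a Cauchy net $\xi$ if $\dd x=\dd\xi$. We say $X$ is
\begin{enumerate}
\item \emph{$\dd^\bullet_\circ$-complete}, or \emph{Smyth complete}, if every Cauchy net has a Smyth limit.
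\item \emph{$\dd^\bullet_\circ$-continuous} if every point is a Smyth limit of a Cauchy net.
\item \emph{$\dd$-initial} if, for all $x\in X$ and $\epsilon\succ0$, some $z\in X$ has $z\dd x\leq\epsilon$.
\item a \emph{$\dd^\bullet_\circ$-domain} if it is $\dd^\bullet_\circ$-complete, $\dd^\bullet_\circ$-continuous and, for all $x,y,z\in X$,
\begin{equation}\label{pre}
x\dd z\leq x\ud y+y\dd z.
\end{equation}
\end{enumerate}
\end{dfn}

Condition \eqref{pre} is written $\overline{\dd}\leq\ud$ in \cite{Bice}.

On the order side, let $<$ be a transitive relation on $P$ and put
\[D^<=\{p\in P:p<q\text{ for some }q\in D\}.\]
A \emph{maximum} of a $<$-directed set $D$ is a point $p$ with $\{p\}^<=D^<$. The \emph{lower preorder} $\underline{<}$, which we also denote by $\lesssim$ for legibility, is given by $p\lesssim q\Leftrightarrow\{p\}^<\subseteq\{q\}^<$. We call $P$ \emph{$<$-$\max$-complete} if every $<$-directed set has a maximum, and \emph{$<$-$\max$-continuous} if every point is such a maximum. If both hold and $p\lesssim q<r$ implies $p<r$ then $P$ is a \emph{$<$-$\max$-domain}.

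Our dcpos are not required to be antisymmetric. For classical relations, \cite[Theorem 3.7]{Bice} then reads
\begin{equation}\label{classical}
\begin{gathered}
P\text{ is a $<$-$\max$-domain with lower preorder }\leq\\
\Leftrightarrow\quad(P,\leq)\text{ is a continuous dcpo with way-below relation }<.
\end{gathered}
\end{equation}

\section{Scales}\label{Scales}

Subadditive maps are the usual means of changing the base quantale. Their effect on Cauchy completeness is studied in \cite{HR}, for example. We need maps which also detect when an inequality in $V$ is strict.

\begin{dfn}
A \emph{gauge} is a continuous monotone map $g:V\to[0,\infty]$ such that
\[g(a+b)\leq g(a)+g(b)\qquad\text{and}\qquad g(a)=0\ \Leftrightarrow\ a=0.\]
A \emph{scale} is a non-empty family of gauges $(g_i)_{i\in I}$ such that $|a|=(g_i(a))_{i\in I}$ satisfies
\begin{equation}\label{strict}
a\leq b\quad\text{and}\quad|b|\leq|a|\qquad\Rightarrow\qquad a=b.
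\end{equation}
A scale is \emph{real} if it consists of one gauge, and \emph{injective} if $a\mapsto|a|$ is.
\end{dfn}

A gauge $g$ is bounded away from $0$ on each compact set $\{a:a\not\prec\epsilon\}$ with $\epsilon\succ0$, so
\begin{equation}\label{small}
\forall\epsilon\succ0\ \exists\eta>0\ \forall a\in V\ (g(a)<\eta\ \Rightarrow\ a\leq\epsilon).
\end{equation}

Reparametrising to obtain a triangle inequality is an old idea in metrisation theory (compare \cite{Chittenden}). Here Lemma \ref{usc} allows us to do it while keeping strict inequalities strict.

\begin{lem}\label{concave}
If $f:V\to[0,1]$ is continuous, monotone and vanishes precisely at $0$ then $h\circ f$ is a gauge, for some increasing homeomorphism $h$ of $[0,1]$.
\end{lem}

\begin{proof}
Define a monotone function with $\omega(0)=0$ by
\[\omega(t)=\sup\{f(a+b)-f(a):a,b\in V\text{ and }f(b)\leq t\}.\]
We claim that $\omega(t)\to0$ as $t\to0$. If not, there are $a_n,b_n\in V$ with $f(b_n)\to0$ and $f(a_n+b_n)-f(a_n)$ bounded away from $0$. Along a subnet, $a_n\to a$ and $b_n\to b$. Then $f(b)=0$, so $b=0$ and $a_n+b_n\to a$ by Lemma \ref{usc}. This contradicts the continuity of $f$.

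We can therefore pick positive reals $1=t_0>t_1>\cdots$ with
\[t_{n+1}\leq t_n/4\qquad\text{and}\qquad t_{n+1}+\omega(t_{n+1})\leq t_n.\]
Let $h(0)=0$ and $h(t_n)=2^{-n/2}$, extend $h$ linearly to each $[t_{n+1},t_n]$, and set $h=1$ on $[1,\infty)$. As $t_n-t_{n+1}\geq3(t_{n+1}-t_{n+2})$, the slope on $[t_{n+2},t_{n+1}]$ is at least $3/\sqrt2$ times the slope on $[t_{n+1},t_n]$. So $h$ is concave, and it restricts to an increasing homeomorphism of $[0,1]$. Moreover
\[h(v+\omega(v))\leq2h(v),\qquad\text{for all }v\in[0,1].\]
This is clear for $v=0$ and for $v\geq t_1$. If $v\in[t_{n+1},t_n]$ with $n\geq1$ then the left side is at most $h(t_{n-1})=2h(t_{n+1})\leq2h(v)$.

Given $a,b\in V$, we may assume $v=f(b)\leq f(a)=u$. Concavity then yields
\[h(f(a+b))\leq h(u+\omega(v))\leq h(u)+h(v+\omega(v))-h(v)\leq h(u)+h(v).\qedhere\]
\end{proof}

We say $0$ is \emph{countably approximated} if $0=\inf_n\epsilon_n$, for some sequence $\epsilon_n\succ0$. We say $V$ is \emph{countably based} if there is a countable $B\subseteq V$ such that $a\prec b$ implies $a\prec c\prec b$, for some $c\in B$.

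\begin{thm}\label{scales}
The following are equivalent.
\begin{enumerate}
\item\label{s1} $0$ is countably approximated.
\item\label{s2} $V$ has an injective scale.
\item\label{s3} $V$ has a gauge.
\end{enumerate}
If $V$ is countably based then $V$ has a real scale.
\end{thm}

\begin{proof}\
\begin{itemize}
\item[\eqref{s1}$\Rightarrow$\eqref{s2}] Say $0=\inf_n\epsilon_n$ with $\epsilon_n\succ0$. By (V3), there are continuous monotone $f_n:V\to[0,1]$ with $f_n(0)=0$ and $f_n(a)=1$ whenever $a\not\prec\epsilon_n$. Then $f=\sum_{n\geq1}2^{-n}f_n$ vanishes precisely at $0$. Whenever $b\not\leq a$, (V3) also provides $f_{ab}$ with $f_{ab}(a)=0$ and $f_{ab}(b)=1$. Lemma \ref{concave} turns $(f+2f_{ab})/3$ into a gauge $g_{ab}$ with $g_{ab}(a)<g_{ab}(b)$. These gauges form an injective scale.

\item[\eqref{s2}$\Rightarrow$\eqref{s3}] Scales are non-empty.

\item[\eqref{s3}$\Rightarrow$\eqref{s1}] The decreasing net $\{\epsilon:\epsilon\succ0\}$ converges to $0$. So, given a gauge $g$, there are $\epsilon_n\succ0$ with $g(\epsilon_n)<1/n$. Then $g(\inf_n\epsilon_n)=0$ and hence $\inf_n\epsilon_n=0$.
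\end{itemize}
Now let $B$ witness that $V$ is countably based. For each pair $c\prec c'$ in $B$, use (V3) to choose a function which is $0$ on $\{a:a\leq c\}$ and $1$ on $\{a:a\not\prec c'\}$. List these functions as $(f_n)_{n\geq1}$. If $b\not\leq a$ then $a\prec c\prec c'$ and $b\not\leq c'$, for some $c,c'\in B$, so $f_n(a)=0$ and $f_n(b)=1$, for some $n$. Thus $\sum2^{-n}f_n$ is strictly monotone and vanishes at $0$. Lemma \ref{concave} turns it into a real scale.
\end{proof}

Real scales therefore exist for $[0,1]^\mathrm{op}$ under any left continuous t-norm. They also exist for the corresponding quantale of distance distribution functions, whose hemimetric spaces are the probabilistic metric spaces of \cite{HR}, as rational step functions give a countable basis. For $[0,\infty]$, under either addition or $\max$, the identity map is a real scale. In contrast, $0$ is not countably approximated in $[0,\infty]^I$ when $I$ is uncountable.

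\section{Formal Balls}\label{Balls}

\begin{center}
\textbf{In \S\ref{Balls} and \S\ref{Hemi}, we fix a scale $(g_i)_{i\in I}$ on $V$.}
\end{center}

The lattice $W=[0,\infty]^I$ satisfies our standing assumptions too, and its addition is continuous. In $W$, $u\prec v$ means that only finitely many $v_i$ are finite and that $u_i<v_i$ for each of these. Hence
\begin{equation}\label{shift}
u\prec v\qquad\Rightarrow\qquad w+u\prec w+v.
\end{equation}
Our set of radii is $R=W\setminus\{\infty\}$, which is just $[0,\infty)$ for a real scale. Every $s\in R$ has a finite coordinate, so
\begin{equation}\label{cancel}
s\in R\quad\text{and}\quad|a|+s\leq s\qquad\Rightarrow\qquad a=0.
\end{equation}

\begin{dfn}
Given a distance $\dd$ on $X$, define relations on $X_+=X\times R$ by
\begin{align*}
(x,r)\leq^{\dd_+}(y,s)\qquad&\Leftrightarrow\qquad|x\dd y|+s\leq r.\\
(x,r)<^{\dd_+}(y,s)\qquad&\Leftrightarrow\qquad|x\dd y|+s\prec r.
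\end{align*}
\end{dfn}

We drop the superscripts in proofs. Subadditivity shows that both relations are transitive and that $p<q\leq q'$ implies $p<q'$.

\begin{rmk}
For the identity scale on $[0,\infty]$, these are the relations of \cite{Bice}. There $(x,r)\dd_+(y,s)=(x\dd y-r+s)_+$, and $p<^{\dd_+}q$ means that, for some $\eta>0$, $p\dd_+q'=0$ whenever $q\,\underline{\dd_+}\,q'<\eta$. To see that this always agrees with our definition, let $p=(x,r)$ and $q=(y,s)$. If $\eta=r-s-x\dd y>0$ then $(x,r-\eta)\dd_+q=0$. So $q\,\underline{\dd_+}\,q'<\eta$ implies $(x,r-\eta)\dd_+q'<\eta$ and hence $p\dd_+q'=0$. For the converse, take $q'=(y,s+\eta/2)$.
\end{rmk}

When $\xi$ is a point or a Cauchy net and $s\in R$, let
\[\idl{\xi,s}=\{(z,r)\in X_+:|z\dd\xi|+s\prec r\}.\]
In particular, $\idl{x,s}=\{(x,s)\}^<$. As $w=\inf\{r\in R:w\prec r\}$ for all $w\in W$,
\begin{equation}\label{incl0}
\idl{\xi,s}\subseteq\idl{\zeta,t}\qquad\Leftrightarrow\qquad|\dd\zeta|+t\leq|\dd\xi|+s.
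\end{equation}
When $\xi$ is a Cauchy net, this simplifies to
\begin{equation}\label{incl}
\idl{\xi,s}\subseteq\idl{\zeta,t}\qquad\Leftrightarrow\qquad|\xi\dd\zeta|+t\leq s.
\end{equation}
Indeed, $\Rightarrow$ follows by taking limits along $\xi$ in \eqref{incl0}, and $\Leftarrow$ follows from $\dd\zeta\leq\dd\xi+\xi\dd\zeta$.

Ideals of the form $\idl{\xi,0}$ are used in the proof of \cite[Theorem 5.6]{Bice}. Together with their translates, they account for all directed sets of balls.

\begin{prp}\label{ideals}\
\begin{enumerate}
\item\label{i1} If $D\subseteq X_+$ is $\leq^{\dd_+}$-directed, in particular if it is $<^{\dd_+}$-directed, then $D^<=\idl{\xi,s}$, for some Cauchy net $\xi$ and some $s\in R$.
\item\label{i2} If $\xi$ is Cauchy and $s\in R$ then $\idl{\xi,s}$ is $<^{\dd_+}$-directed and $\idl{\xi,s}^<=\idl{\xi,s}$.
\end{enumerate}
\end{prp}

\begin{proof}\
\begin{itemize}
\item[\eqref{i1}] View $D$ as a net $(x_\lambda,r_\lambda)$ indexed by itself, so that $\gamma\lhd\delta$ means $|x_\gamma\dd x_\delta|+r_\delta\leq r_\gamma$. The radii decrease to some $s\in R$. Pick $i$ with $s_i<\infty$. For $\gamma\lhd\delta$,
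\[g_i(x_\gamma\dd x_\delta)\leq(r_\gamma)_i-s_i\to0,\]
so $\xi=(x_\lambda)$ is Cauchy, by \eqref{small}. For any $z\in X$, the net $|z\dd x_\lambda|+r_\lambda$ decreases to $|z\dd\xi|+s$. By (V2) for $W$, this limit is $\prec r$ iff some term is $\prec r$. This says that $(z,r)\in\idl{\xi,s}$ iff $(z,r)\in D^<$.

\item[\eqref{i2}] Let $\xi=(x_\lambda)$ and take finite $F\subseteq\idl{\xi,s}$. As $\{t\in R:s\prec t\}$ decreases to $s$, it contains some $t$ with $|z\dd\xi|+t\prec r$, for all $(z,r)\in F$. Since $x_\lambda\dd\xi\to0$, all large $\lambda$ satisfy
\[|x_\lambda\dd\xi|+s\prec t\qquad\text{and}\qquad|z\dd x_\lambda|+t\prec r,\text{ for all }(z,r)\in F.\]
So $(x_\lambda,t)$ is a $<$-upper bound of $F$ in $\idl{\xi,s}$. Thus $\idl{\xi,s}$ is directed and contained in $\idl{\xi,s}^<$. Conversely, if $(z,r)<(y,u)\in\idl{\xi,s}$ then
\[|z\dd\xi|+s\leq|z\dd y|+|y\dd\xi|+s\leq|z\dd y|+u\prec r.\qedhere\]
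\end{itemize}
\end{proof}

\begin{thm}\label{compcont}
For any distance $\dd$ on $X$,
\begin{align}
\label{comp}X\text{ is $\dd^\bullet_\circ$-complete}\ &\Leftrightarrow\ X_+\text{ is $<^{\dd_+}$-$\max$-complete}.\\
\label{cont}X\text{ is $\dd^\bullet_\circ$-continuous}\ &\Leftrightarrow\ X_+\text{ is $<^{\dd_+}$-$\max$-continuous and $X$ is $\dd$-initial}.
\end{align}
\end{thm}

\begin{proof}
First we show that, for any Cauchy net $\xi$,
\begin{equation}\label{recover}
\idl{x,t}=\idl{\xi,0}\qquad\Rightarrow\qquad\dd x=\dd\xi.
\end{equation}
By \eqref{incl}, $|\xi\dd x|+t=0$. So $t=0$ and $\xi\dd x=0$, whence $\dd x\leq\dd\xi$ by \eqref{Y}. But $|\dd\xi|\leq|\dd x|$ by \eqref{incl0}, so $\dd x=\dd\xi$ by \eqref{strict}.

\begin{itemize}
\item[\eqref{comp}] Suppose $X$ is complete and $D$ is $<$-directed. By Proposition \ref{ideals}, $D^<=\idl{\xi,s}$. This equals $\idl{x,s}$ for a Smyth limit $x$ of $\xi$, so $(x,s)$ is a maximum of $D$. Conversely, if $X_+$ is complete and $\xi$ is Cauchy then $\idl{\xi,0}$ has a maximum $(x,t)$. By \eqref{recover}, $x$ is a Smyth limit of $\xi$.

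\item[\eqref{cont}] If $x$ is a Smyth limit of $\xi$ then $(x,s)$ is a maximum of $\idl{\xi,s}$ and $\xi\dd x=\xi\dd\xi=0$. This proves $\Rightarrow$. Conversely, for any $x\in X$, continuity of $X_+$ and Proposition \ref{ideals} give $\idl{x,0}=\idl{\xi,s}$, for some Cauchy $\xi$. By \eqref{incl0}, $s\leq|z\dd x|$, for all $z\in X$. As $X$ is $\dd$-initial, $s=0$ and \eqref{recover} applies.\qedhere
\end{itemize}
\end{proof}

Over $[0,\infty]$ this is \cite[Theorem 5.6]{Bice}, except that \eqref{comp} is proved there under the extra hypothesis $\underline{\dd_+}=\ud_+$. We now come to the main duality.

\begin{thm}\label{main}
For any distance $\dd$ on $X$, the following are equivalent.
\begin{enumerate}
\item\label{m1} $X$ is a $\dd^\bullet_\circ$-domain.
\item\label{m2} $X_+$ is a $<^{\dd_+}$-$\max$-domain with lower preorder $\leq^{\ud_+}$.
\item\label{m3} $X_+$ is a $<^{\dd_+}$-$\max$-domain in which $(x,0)\lesssim(y,s)$ implies $s=0$.
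\end{enumerate}
Consequently, for any further distance $\ee$ on $X$,
\begin{equation}\label{duality}
\begin{gathered}
X\text{ is a $\dd^\bullet_\circ$-domain with }|\ee|=|\ud|\\
\Leftrightarrow\quad X_+\text{ is a $<^{\dd_+}$-$\max$-domain with }{\leq^{\ee_+}}=\underline{<^{\dd_+}}.
\end{gathered}
\end{equation}
\end{thm}

\begin{proof}
Whenever $X$ is $\dd^\bullet_\circ$-continuous, \eqref{lower} and \eqref{incl} give
\begin{equation}\label{lowerballs}
(x,r)\lesssim(y,s)\qquad\Leftrightarrow\qquad|x\ud y|+s\leq r.
\end{equation}

\begin{itemize}
\item[\eqref{m1}$\Rightarrow$\eqref{m2}] By Theorem \ref{compcont} and \eqref{lowerballs}, $X_+$ is complete and continuous with the stated lower preorder. If $(x,r)\lesssim(y,s)<(z,t)$ then \eqref{pre} and \eqref{shift} yield
\[|x\dd z|+t\leq|x\ud y|+|y\dd z|+t\prec|x\ud y|+s\leq r,\]
so $(x,r)<(z,t)$.

\item[\eqref{m2}$\Rightarrow$\eqref{m3}] If $|x\ud y|+s\leq0$ then $s=0$.

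\item[\eqref{m3}$\Rightarrow$\eqref{m1}] By \eqref{comp}, $X$ is complete. Given $x\in X$, continuity of $X_+$ gives $\idl{x,0}=\idl{\xi,s}$, for some Cauchy $\xi$. If $y$ is a Smyth limit of $\xi$ then $\idl{x,0}=\idl{y,s}$. So $(x,0)\lesssim(y,s)$ and hence $s=0$. By \eqref{recover}, $x$ is a Smyth limit of $\xi$. Thus $X$ is continuous and \eqref{lowerballs} holds.

It remains to prove \eqref{pre}. Take $s\in R$ with $|y\dd z|\prec s$ and put $r=|x\ud y|+s$. If $r\in R$ then $(x,r)\lesssim(y,s)<(z,0)$, so $|x\dd z|\leq r$. This is also true if $r=\infty$. Taking the infimum over $s$, we see that, for all $x,y,z\in X$,
\begin{equation}\label{scaledpre}
|x\dd z|\leq|x\ud y|+|y\dd z|.
\end{equation}
To lift this to $V$, fix $x,y,z$ and take a Cauchy net $(z_\mu)$ with Smyth limit $z$. Let $c$ be a cluster point of $(x\ud z_\mu)$. As $x\ud z_\mu\leq x\dd z_\mu\to x\dd z$, we have $c\leq x\dd z$. As $z_\mu\dd z\to0$, \eqref{scaledpre} with $z_\mu$ in place of $y$ gives $|x\dd z|\leq|c|$. So $c=x\dd z$, by \eqref{strict}. Finally,
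\[x\ud z_\mu\leq x\ud y+y\ud z_\mu\leq x\ud y+y\dd z_\mu,\]
so $c\leq x\ud y+y\dd z$, by Lemma \ref{usc}.
\end{itemize}
In \eqref{duality}, $\Rightarrow$ is \eqref{m1}$\Rightarrow$\eqref{m2}. Conversely, the second line of \eqref{duality} implies \eqref{m3}, and hence \eqref{m1} and \eqref{m2}. So $\leq^{\ee_+}$ and $\leq^{\ud_+}$ coincide, and
\[|x\ee y|=\inf\{r\in R:(x,r)\leq^{\ee_+}(y,0)\}=|x\ud y|.\qedhere\]
\end{proof}

For an injective scale, $|\ee|=|\ud|$ just means $\ee=\ud$. By Theorem \ref{scales}, the statement of \cite[Theorem 5.7]{Bice} therefore holds over $V$ whenever $0$ is countably approximated. Real scales on chains are injective, so for left continuous t-norms it holds with radii in $[0,\infty)$.

\begin{rmk}
Condition \eqref{m3} asks less of the lower preorder than \cite[Theorem 5.7]{Bice} does, but its last clause cannot be omitted. Over $[0,\infty]$, let $X=\mathbb{N}\cup\{p,q\}$. For $m\leq n$ in $\mathbb{N}$, put $m\dd n=m\dd p=0$ and $m\dd q=1$, and let all other values be $\infty$. Then $X\setminus\{q\}$ is a domain, namely $\omega+1$ with its way-below relation. The balls $(q,r)$ and $(p,r+1)$ have the same predecessors and no successors, so $X_+$ is a $<^{\dd_+}$-$\max$-domain. However, $X$ is not even $\dd$-initial.
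\end{rmk}

\section{Hemimetrics}\label{Hemi}

Now we start from a hemimetric $\ee$, with no way-below distance given in advance. Points can be viewed as constant Cauchy nets. We call $x$ a \emph{Yoneda limit} of a Cauchy net $\xi$ if $x\ee y=\xi\ee y$, for all $y\in X$. By \eqref{lower}, Smyth limits are Yoneda limits. The space is \emph{Yoneda complete} if every Cauchy net has a Yoneda limit. It is \emph{continuous Yoneda complete} if, in addition, each $x\in X$ has a Cauchy net $\xi$ such that
\begin{equation}\label{approx}
\xi\ee\zeta=x\ee z,\qquad\text{whenever $z$ is a Yoneda limit of a Cauchy net $\zeta$}.
\end{equation}
By \eqref{Y}, $\xi\ee\zeta$ is the usual distance between the weights $\ee\xi$ and $\ee\zeta$. So \eqref{approx} is the standard requirement that the map taking ideals to their colimits have a left adjoint (see \cite{HW} and \cite[\S17]{Zhang}).

\begin{thm}\label{hemithm}
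If $\ee$ is a hemimetric on $X$ and $X_+$ is preordered by $\leq^{\ee_+}$ then
\begin{enumerate}
\item\label{h1} $X$ is Yoneda complete iff $X_+$ is a dcpo.
\item\label{h2} $X$ is continuous Yoneda complete iff $X_+$ is a continuous dcpo.
\item\label{h3} $X$ is Smyth complete iff $X_+$ is a continuous dcpo with way-below relation $<^{\ee_+}$.
\end{enumerate}
\end{thm}

\begin{proof}
We apply \S\ref{Balls} with $\dd=\ee$. By \eqref{incl} for constant nets, $p\leq q$ iff $\{p\}^<\subseteq\{q\}^<$. So $q$ is an upper bound of $D$ iff $D^<\subseteq\{q\}^<$. If $D^<=\idl{\xi,s}$ then \eqref{incl} gives
\begin{equation}\label{bounds}
(y,t)\text{ is an upper bound of }D\qquad\Leftrightarrow\qquad|\xi\ee y|+t\leq s.
\end{equation}
In particular, $(x,s)$ is a supremum of $D$ whenever $x$ is a Yoneda limit of $\xi$.

\begin{itemize}
\item[\eqref{h1}] This last observation and Proposition \ref{ideals} prove $\Rightarrow$. Conversely, take a Cauchy net $\xi$ and, for each $s\in R$, a supremum $(x_s,t_s)$ of $\idl{\xi,s}$. Put $x=x_0$. By \eqref{bounds}, $t_0=0$ and $\xi\ee x=0$, so $\xi\ee y\leq x\ee y$, for all $y\in X$.

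By \eqref{bounds} again, $(x,s)$ bounds $\idl{\xi,s}$, so $s\leq t_s$. Also $|\xi\ee x_s|+t_s\leq s$. Thus $t_s=s$ and $\xi\ee x_s=0$, by \eqref{cancel}. So $(x_s,0)$ bounds $\idl{\xi,0}$, which gives $x\ee x_s=0$.

Now take $y\in X$ and put $s=|\xi\ee y|$. If $s\in R$ then $(y,0)$ bounds $\idl{\xi,s}$, so
\[|x\ee y|\leq|x_s\ee y|\leq s=|\xi\ee y|.\]
If $s=\infty$ then $|x\ee y|\leq|\xi\ee y|$ trivially. Either way, $x\ee y=\xi\ee y$ by \eqref{strict}.

\item[\eqref{h2}] By \eqref{h1}, we may assume that $X$ is Yoneda complete and $X_+$ is a dcpo.

Suppose $\xi$ and $x$ satisfy \eqref{approx}. Taking $\zeta$ constant shows that $x$ is a Yoneda limit of $\xi$, so $(x,r)$ is a supremum of $\idl{\xi,r}$. Let $D$ be directed with supremum above $(x,r)$. Write $D^<=\idl{\zeta,t}$ and let $z$ be a Yoneda limit of $\zeta$. Then $(x,r)\leq(z,t)$, i.e.\ $|\xi\ee\zeta|+t\leq r$, so $\idl{\xi,r}\subseteq D^<$ by \eqref{incl}. Thus every element of $\idl{\xi,r}$ is way below $(x,r)$, which proves $\Rightarrow$.

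Conversely, suppose $X_+$ is continuous and fix $x\in X$. For $r\in R$, let $D_r$ be the set of balls way below $(x,r)$ and write $D_r^<=\idl{\xi_r,s}$. If $y$ is a Yoneda limit of $\xi_r$ then $(y,s)$ and $(x,r)$ are both suprema of $D_r$. So $s=r$ and $x\ee y=y\ee x=0$, by \eqref{cancel}. Hence $x$ is a Yoneda limit of $\xi_r$.

If $z$ is a Yoneda limit of $\zeta$ and $|x\ee z|\leq r$ then $(x,r)$ lies below the supremum $(z,0)$ of $\idl{\zeta,0}$. Each element of $D_r$ then lies below an element of $\idl{\zeta,0}$. Thus
\begin{equation}\label{wb}
|x\ee z|\leq r\qquad\Rightarrow\qquad\idl{\xi_r,r}\subseteq\idl{\zeta,0}.
\end{equation}
Applying this with radius $0$ and $\zeta=\xi_r$ gives $\idl{\xi_0,0}\subseteq\idl{\xi_r,0}$. By \eqref{incl}, $\xi_0\ee\xi_r=0$ and hence $\idl{\xi_0,r}\subseteq\idl{\xi_r,r}$. So \eqref{wb} and \eqref{incl} show that $|x\ee z|\leq r$ implies $|\xi_0\ee\zeta|\leq r$, for all $r\in R$. In other words,
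\[|\xi_0\ee\zeta|\leq|x\ee z|.\]
On the other hand, $\zeta\ee z=0$, so $\ee z\leq\ee\zeta$ by \eqref{Y} and $x\ee z=\xi_0\ee z\leq\xi_0\ee\zeta$. By \eqref{strict}, $\xi_0$ satisfies \eqref{approx}.

\item[\eqref{h3}] A hemimetric space is $\ee^\bullet_\circ$-continuous and satisfies \eqref{pre}, so it is Smyth complete iff it is an $\ee^\bullet_\circ$-domain. Now apply Theorem \ref{main} and \eqref{classical}.\qedhere
\end{itemize}
\end{proof}

Over $[0,\infty]$, the three parts are \cite[Theorem 7.1]{KW}, \cite[Theorem 3.7]{GN} and \cite[Theorem 3.2]{RV} respectively. The translation of radii in \eqref{h1} follows \cite{KW} and \cite{YZ}, and the comparison of $\xi_r$ with $\xi_0$ in \eqref{h2} is adapted from \cite[Proposition 3.6]{GN}. Real radii were also used by Ricarte and Romaguera \cite{RR} for symmetric fuzzy metrics under the minimum t-norm, in connection with a different notion of completeness.

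If $g$ is a real scale then $(X,\dd)$ has the same formal balls as the $[0,\infty]$-valued space $(X,g\circ\dd)$. Applying our results to both spaces gives the following.

\begin{cor}
If $V$ is countably based then there is a gauge $g$ such that passing from $\dd$ to $g\circ\dd$ both preserves and reflects Smyth completeness and being a domain, as well as Yoneda completeness and continuous Yoneda completeness for hemimetrics.
\end{cor}

\section{Ball Schemes}\label{Schemes}

When $0$ is not countably approximated there are no scales, but one might hope that some other kind of radius would work. To rule this out, we allow any construction in which the order between two balls is decided by their radii and the distance between their centres.

\begin{dfn}
A \emph{ball scheme} is a set $S$ with reflexive $\sqsubseteq_0$ among relations $(\sqsubseteq_a)_{a\in V}$ on $S$ such that
\[r\sqsubseteq_as\sqsubseteq_bt\quad\text{and}\quad c\leq a+b\qquad\Rightarrow\qquad r\sqsubseteq_ct.\]
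Given a distance $\ee$ on $X$, define $\sqsubseteq^\ee$ on $X\times S$ by
\[(x,r)\sqsubseteq^\ee(y,s)\qquad\Leftrightarrow\qquad r\sqsubseteq_{x\ee y}s.\]
\end{dfn}

The axioms say precisely that hemimetrics induce preorders and that non-expansive maps induce monotone maps. Each scale gives a scheme on $R$, where $r\sqsubseteq_as$ means $|a|+s\leq r$. We abbreviate both $\sqsubseteq_0$ and $\sqsubseteq^\ee$ to $\sqsubseteq$, and note that $(x,r)\sqsubseteq(y,s)$ implies $r\sqsubseteq s$. We call $t\in S$ \emph{degenerate} if $t\sqsubseteq_\infty t$, in which case all balls of radius $t$ are equivalent.

Call a hemimetric space \emph{discrete} if, for some $\epsilon\succ0$, $x\ee y\leq\epsilon$ implies $x=y$. Its Cauchy nets are eventually constant, so it is both Smyth complete and continuous Yoneda complete. Call a scheme \emph{complete} if $Y\times S$ is a dcpo for every countable discrete $Y$, and \emph{continuous} if these dcpos are all continuous. Taking $Y$ to be a point shows that $S$ itself is then a dcpo, or a continuous dcpo, respectively.

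\begin{lem}\label{degenerate}
In a complete scheme, suppose that $r_0\sqsubseteq_{a_0}r_1\sqsubseteq_{a_1}r_2\cdots$ and that, for some $\epsilon\succ0$, no $a_n$ is below $\epsilon$. Then $\sup_nr_n$ is degenerate. In particular,
\begin{equation}\label{loop}
t\sqsubseteq_at\quad\text{and}\quad a\neq0\qquad\Rightarrow\qquad t\text{ is degenerate}.
\end{equation}
\end{lem}

\begin{proof}
Let $t=\sup_nr_n$ and $Y=\mathbb{N}\cup\{o,p,q\}$. For $m<n$ in $\mathbb{N}$, put
\[m\ee n=m\ee p=m\ee q=a_m,\]
and let all other distances between distinct points be $\infty$. This is a discrete hemimetric space. The sequence $(n,r_n)$ is increasing and bounded by both $(p,t)$ and $(q,t)$. It therefore has a supremum of the form $(z,t)$, and it suffices to find an upper bound $(y,t)$ with $z\ee y=\infty$. If $z\notin\mathbb{N}$ then $y=p$ or $y=q$ will do. If $z\in\mathbb{N}$ then $r_n\sqsubseteq_\infty t$, for all $n>z$, so $y=o$ will do.

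For \eqref{loop}, take constant sequences and any $\epsilon\succ0$ with $a\not\leq\epsilon$.
\end{proof}

\begin{thm}\label{nogo}
If $0$ is not countably approximated then there is a symmetric hemimetric space $X$ which is not Yoneda complete, even though
\begin{enumerate}
\item\label{n1} $X\times S$ is a dcpo, for every complete scheme $S$.
\item\label{n2} $X\times S$ is a continuous dcpo, for every continuous scheme $S$. Moreover, its way-below relation restricts to that of $Y\times S$, for every $Y\subseteq X$.
\end{enumerate}
All countable subspaces of $X$ are discrete.
\end{thm}

\begin{proof}
Let $N=\{\epsilon\in V:0\prec\epsilon\}$. By hypothesis $0\notin N$ and
\begin{equation}\label{ctbl}
C\subseteq N\text{ is countable}\qquad\Rightarrow\qquad\exists\epsilon\succ0\ \forall c\in C\ (c\not\leq\epsilon).
\end{equation}
Call a hemimetric space an \emph{$N$-space} if all distances between distinct points lie in $N$. Countable $N$-spaces are discrete, by \eqref{ctbl}. One example is the space $P$ consisting of two points at distance $\infty$ in both directions.

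Let $X$ be the $N$-space with underlying set $N$ and $a\ee b=a\vee b$, for $a\neq b$. As a decreasing net, $N$ is Cauchy in $X$. For any $c\in X$, eventually $a\neq c$ and so $a\ee c\geq c\neq0=c\ee c$. Thus this net has no Yoneda limit.

\begin{itemize}
\item[\eqref{n1}] Let $Z$ be any $N$-space, let $D\subseteq Z\times S$ be directed and let $t$ be a supremum of its radii. We make two claims.
\begin{itemize}
\item[(a)] If $t$ is degenerate then $(y,t)$ is a supremum of $D$, for every $y\in Z$.
\item[(b)] Otherwise the centres in $D$ are eventually equal to some $y$, and $(y,t)$ is a supremum of $D$.
\end{itemize}
Claim (a) holds because the radius of any upper bound lies above $t$.

For (b), suppose the centres are not eventually constant. Then every countable subset of $D$ is dominated by an increasing sequence $(x_n,r_n)$ in $D$ with $x_n\neq x_{n+1}$, for all $n$. The suprema $\sup_nr_n$ arising from such sequences thus form a directed set $T$ with supremum $t$. Each of them is degenerate, by \eqref{ctbl} and Lemma \ref{degenerate}. So, for $p\in P$, the directed set $\{p\}\times T$ is bounded by both balls of radius $t$ in $P\times S$. The radius $s$ of its supremum then satisfies $t\sqsubseteq s\sqsubseteq_\infty t$, contrary to assumption.

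So the centres are eventually equal to some $y$, and $(y,t)$ bounds $D$. Let $(z,s)$ be another upper bound. A tail of $D$ lies in the dcpo $\{y,z\}\times S$, where it has a supremum of the form $(w,t)$. As $(w,t)\sqsubseteq(y,t)$, \eqref{loop} forces $w=y$. Hence $(y,t)\sqsubseteq(z,s)$, proving (b).

\item[\eqref{n2}] Again let $Z$ be any $N$-space. We claim that $r'\ll r$ in $S$ implies $(x,r')\ll(x,r)$ in $Z\times S$. Take directed $D$ with supremum $(y,t)\sqsupseteq(x,r)$, as described by (a) or (b).

First suppose some $u\in\{r,t\}$ is degenerate, and note that $r'\ll u\sqsubseteq t$. Take $p\in P$. By (a) and (b), the radii of the balls way below $(p,u)$ in $P\times S$ have supremum $u$. So one of these balls $(q,v)$ has $r'\sqsubseteq v$. Let $q'$ be the point of $P$ other than $q$. Then
\[(p,u)\sqsubseteq(q',t)=\sup\{(q',s):s\text{ is a radius in }D\}.\]
Thus $v\sqsubseteq_\infty s$, for some $(z,s)\in D$, and hence $(x,r')\sqsubseteq(z,s)$.

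Now suppose neither $r$ nor $t$ is degenerate. A tail of $D$ lies in the continuous dcpo $\{x,y\}\times S$. By (b) and \eqref{loop}, the balls way below $(x,r)$ in this dcpo eventually have centre $x$, and their radii have supremum $r$. So one of them lies above $(x,r')$, and it also lies below a member of $D$. This proves the claim.

By (a) and (b), $(x,r)$ is a supremum of $\{(x,r'):r'\ll r\}$. So $Z\times S$ is continuous and
\[(z,s)\ll(x,r)\qquad\Leftrightarrow\qquad\exists r'\ (s\sqsubseteq_{z\ee x}r'\ll r).\]
The right side is unchanged by passing to a subspace containing $x$ and $z$.\qedhere
\end{itemize}
\end{proof}

In \eqref{d4} below, $\sqsubset^\dd$ is defined from $(\sqsubset_a)$ in the same way as $\sqsubseteq^\ee$ is from $(\sqsubseteq_a)$.

\begin{cor}\label{dichotomy}
The following are equivalent.
\begin{enumerate}
\item\label{d1} $0$ is countably approximated.
\item\label{d2} For some scheme $S$, a hemimetric space $X$ is Yoneda complete iff $X\times S$ is a dcpo.
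\item\label{d3} For some scheme $S$, a hemimetric space $X$ is continuous Yoneda complete iff $X\times S$ is a continuous dcpo.
\item\label{d4} For some scheme $S$ and relations $(\sqsubset_a)_{a\in V}$ on $S$, and all distances $\dd$ and $\ee$ on any $X$, the space $X$ is a $\dd^\bullet_\circ$-domain with $\ee=\ud$ iff $X\times S$ is a $\sqsubset^\dd$-$\max$-domain with lower preorder $\sqsubseteq^\ee$.
\end{enumerate}
\end{cor}

\begin{proof}
If \eqref{d1} holds, take an injective scale from Theorem \ref{scales} and apply Theorems \ref{main} and \ref{hemithm}. If \eqref{d1} fails, let $(X,\ee)$ be as in Theorem \ref{nogo}. A scheme as in \eqref{d2} would be complete, and one as in \eqref{d3} would be continuous, so $X$ refutes both. Given \eqref{d4}, \eqref{classical} shows that $Y\times S$ is a continuous dcpo with way-below relation defined by $(\sqsubset_a)$, for all discrete $Y$. By Theorem \ref{nogo} \eqref{n2}, the same is true of $X\times S$. Then \eqref{d4} with $\dd=\ee$ makes $X$ Smyth complete and hence Yoneda complete, a contradiction.
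\end{proof}

Goubault-Larrecq \cite{GLblog} has asked whether formal balls can be extended to quasi-uniform spaces. Taking $V=[0,\infty]^I$ above shows that no ball scheme gives these dualities for spaces presented by uncountable families of hemimetrics. This does not exclude constructions in which the set of radii depends on the space.

\section{Internal Radii}\label{Internal}

The balls of \cite{KW} and \cite{YZ} come from the scheme $S=V$ in which $r\sqsubseteq_as$ means $a+s\leq r$. We write $\mathbf{B}X=X\times V$ for the resulting preorder. As in \cite{YZ}, we allow the radius $\infty$, which is the only degenerate one.

\begin{thm}\label{internal}
The following are equivalent.
\begin{enumerate}
\item\label{k1} A hemimetric space $X$ is Yoneda complete iff $\mathbf{B}X$ is a dcpo.
\item\label{k2} $\mathbf{B}X$ is a dcpo, for every Yoneda complete $X$.
\item\label{k3} For all $s\neq\infty$, all directed $A\subseteq V$ and all nets $(a_\lambda)$ in $V$,
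\begin{gather}
\label{A}(\sup A)+s=\sup(A+s).\\
\label{C}a_\lambda+s\to s\qquad\Rightarrow\qquad a_\lambda\to0.
\end{gather}
\end{enumerate}
\end{thm}

\begin{proof}
Certainly \eqref{k1} implies \eqref{k2}.
\begin{itemize}
\item[\eqref{k2}$\Rightarrow$\eqref{k3}] Suppose \eqref{C} fails. Then there is $\epsilon\succ0$ such that each $r\succ s$ has some $a\not\leq\epsilon$ with $a+s\prec r$. As $a+s$ is the filtered infimum of $\{a+r':r'\succ s\}$, some $r'\succ s$ has $a+r'\leq r$. Starting from $r_0\succ s$ with $r_0\neq\infty$, we thus obtain a sequence as in Lemma \ref{degenerate}. The scheme is complete by \eqref{k2}, so $\inf_nr_n=\infty$, a contradiction.

For \eqref{A}, let $a=\sup A$ and $t=\sup(A+s)$. We must show that $a+s\leq t$ and may assume $t\neq\infty$. Define a hemimetric on $Y=V\sqcup\{p\}$ by putting $b\ee c=0$ for $b\leq c$ in $V$, $b\ee p=b$ and $p\ee p=0$, with all other values $\infty$. A Cauchy net in $Y$ is either eventually $p$ or has an increasing tail in $V$, whose supremum is then a Yoneda limit. So $A\times\{t\}$ has a supremum $(z,u)$ in $\mathbf{B}Y$. As $(a,t)$ and $(p,s)$ are upper bounds, for all $b\in A$ we have
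\[b\ee z+u\leq t,\qquad z\ee a+t\leq u\qquad\text{and}\qquad z\ee p+s\leq u.\]
Since $u\leq t\neq\infty$, the first two inequalities force $z=a$. The third then gives $a+s\leq t$.

\item[\eqref{k3}$\Rightarrow$\eqref{k1}] Let $\xi=(x_\lambda)$ be Cauchy and put $E=\{(z,r)\in\mathbf{B}X:z\ee\xi\prec r\}$. By Lemma \ref{usc}, any finite subset of $E$ is bounded by $(x_\lambda,\epsilon)\in E$, for some small $\epsilon\succ0$ and all large $\lambda$. So $E$ is directed. We claim that, for all $y\in X$ and $s,t\in V$,
\begin{equation}\label{Yt}
\ee y+t\leq\ee\xi+s\qquad\Leftrightarrow\qquad\xi\ee y+t\leq s.
\end{equation}
Here $\Leftarrow$ follows from \eqref{Y}. For $\Rightarrow$, let $c(z,r)$ be the least $c$ with $z\ee y\leq r+c$. This is monotone on $E$, so its values there form a directed set, with supremum $c^*$ say. For $\epsilon\succ0$, eventually $(x_\lambda,\epsilon)\in E$ and so $x_\lambda\ee y\leq\epsilon+c^*$. Hence $\xi\ee y\leq c^*$. For $(z,r)\in E$, eventually $z\ee x_\lambda\leq r$ and so
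\[c(z,r)+t\leq x_\lambda\ee y+t\leq x_\lambda\ee\xi+s\to s.\]
By \eqref{A}, which is trivial for the summand $\infty$, we get $c^*+t\leq s$. This proves \eqref{Yt}.

Suppose $X$ is Yoneda complete, view a directed $D\subseteq\mathbf{B}X$ as a net $(x_\lambda,r_\lambda)$ and let $s=\inf r_\lambda$. If $s=\infty$ then any member of $D$ is a supremum. Otherwise, for $\gamma\lhd\delta$,
\[s\leq x_\gamma\ee x_\delta+s\leq r_\gamma\to s.\]
Applying \eqref{C} to the net of such pairs, ordered by $\gamma$, shows that $\xi=(x_\lambda)$ is Cauchy. Let $x$ be a Yoneda limit. For $\gamma\lhd\delta$ we have $x_\gamma\ee x+s\leq r_\gamma+x_\delta\ee x$, and $x_\delta\ee x\to0$, so $(x,s)$ bounds $D$. If $(y,t)$ also bounds $D$ then $\ee y+t\leq\ee x_\lambda+r_\lambda$, for all $\lambda$. Lemma \ref{usc} and \eqref{Yt} yield $x\ee y+t\leq s$, so $(x,s)$ is a supremum.

Conversely, suppose $\mathbf{B}X$ is a dcpo and $\xi$ is Cauchy. For $s\neq\infty$, the set $E_s=\{(z,r+s):(z,r)\in E\}$ is directed. By \eqref{Yt}, it is bounded by $(y,t)$ iff $\xi\ee y+t\leq s$. This is \eqref{bounds} with $|a|=a$, while \eqref{C} for constant nets is \eqref{cancel} with $R=V\setminus\{\infty\}$. Only these two facts and \eqref{strict} were used for $\Leftarrow$ in Theorem \ref{hemithm} \eqref{h1}. That argument, with $E_s$ in place of $\idl{\xi,s}$, produces a Yoneda limit of $\xi$.\qedhere
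\end{itemize}
\end{proof}

The sufficiency proof follows the pattern of \cite[\S4]{YZ}, where the operation is assumed to distribute over all non-empty meets and the converse needs an extra property of the space. When addition is continuous, our criterion becomes algebraic.

\begin{cor}
If $+$ is continuous then the conditions of Theorem \ref{internal} hold iff $0$ and $\infty$ are the only idempotents in $V$.
\end{cor}

\begin{proof}
By (V1), continuity gives \eqref{A} and reduces \eqref{C} to the statement that $a+s=s\neq\infty$ implies $a=0$. Any other idempotent violates this. Conversely, if $a+s=s\neq\infty$ then $p=\sup_nna$ is idempotent and $a\leq p\leq p+s=s$. Thus $p\neq\infty$, so $p=0$ and $a=0$.
\end{proof}

For a left continuous t-norm, \eqref{A} amounts to continuity. So internal radii characterise Yoneda completeness only for the continuous Archimedean t-norms, which extends \cite[Corollary 4.9]{YZ}, whereas Theorems \ref{main} and \ref{hemithm} apply to every left continuous t-norm.

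\end{document}
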